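\documentclass{amsart}
\usepackage{amssymb,amsmath}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{con}[thm]{Construction}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{eg}[thm]{Example}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{(\roman{enumi})}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\thick}{thick}
\DeclareMathOperator{\Out}{Out}
\newcommand{\Lten}{\otimes^{\mathsf L}}

\title{The classification of twisted $\frac12$-Calabi--Yau algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

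\begin{document}

\begin{abstract}
Chan, Iyama and Marczinzik asked for a classification of the twisted $\frac n2$-Calabi--Yau algebras and noted that, in infinite global dimension, the problem is open already for $n=1$. We solve it for $n=1$ over an arbitrary field.

To a finite dimensional basic algebra $B$ we attach the stabilizer $C$ of the regular module inside an injective cogenerator, and to an automorphism $\varphi$ of $B$ an explicit $C$-bimodule $L_\varphi$. We prove that every algebra $E\supseteq C$ with $E/C\cong L_\varphi$ is twisted $\frac12$-Calabi--Yau, and that every twisted $\frac12$-Calabi--Yau algebra is Morita equivalent to exactly one such extension which is reduced. Every pair $(B,\varphi)$ occurs. Furthermore, we describe the extensions when $B$ is self-injective and when $\Hom_B(DB,B)=0$. Finally, we show that every algebra is a corner of a twisted fractionally Calabi--Yau algebra of any prescribed positive dimension $\frac m\ell$ with $\ell\geq2$.
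\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec:intro}

The perfect derived category of a finite dimensional Iwanaga--Gorenstein algebra $A$ has a Serre functor, the derived Nakayama functor $\nu$. The algebra is called twisted $\frac m\ell$-Calabi--Yau if $\nu^\ell$ agrees with the shift $[m]$ up to an automorphism of $A$. This condition is closely connected with higher representation-finite algebras \cite{HI} and with the periodicity of trivial extension algebras \cite{CDIM}.

The algebras with $\ell=1$ are the self-injective ones, so the first new case is $\ell=2$. Chan, Iyama and Marczinzik \cite{CIM} proved that the following conditions are equivalent.
\begin{enumerate}
\item The algebra $A$ is twisted $\frac n2$-Calabi--Yau.
\item The duplicated algebra $\left(\begin{smallmatrix}A&0\\DA&A\end{smallmatrix}\right)$ is minimal Auslander--Gorenstein of self-injective dimension $n+1$.
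\item The algebra $A$ is Iwanaga--Gorenstein of self-injective dimension $n$, we have $\Hom_A(DA,A)=0$, and $A\oplus DA$ is $n$-precluster tilting.
\end{enumerate}
They ask for a classification of these algebras for given $n$ \cite[\S1.2]{CIM}. For $n=1$ the algebras of finite global dimension are hereditary and their classification is known, whereas the case of infinite global dimension is recorded as open in \emph{loc.~cit.} The purpose of this work is to settle the case $n=1$.

It is instructive to begin with the smallest examples. The path algebra of a quiver of type $A_3$ with alternating orientation, a species of type $B_2$, and an algebra of type $B_2$ in the sense of Geiss--Leclerc--Schr\"oer \cite{GLS} can all be written, up to Morita equivalence, in the form
\begin{equation}\label{eq:small}
\begin{pmatrix}\mathrm k&0\\R&R\end{pmatrix}\supseteq\begin{pmatrix}\mathrm k&0\\\mathrm k&\mathrm k\end{pmatrix},
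\end{equation}
where $R$ is a two-dimensional algebra over the ground field $\mathrm k$. One might expect the general case to arise by replacing $\mathrm k$ with a self-injective algebra. In fact, $\mathrm k$ has to be replaced with an \emph{arbitrary} algebra, and the result is then no longer of triangular shape.

More precisely, let $B$ be a basic algebra and $\varphi$ an automorphism of $B$. We choose an injective envelope $B\subseteq I^0$ of the regular right module, put $I=DB\oplus I^0$, and define
\[
C(B)=\lbrace c\in\End_B(I)\mid c(B)\subseteq B\rbrace\qquad\text{and}\qquad L_\varphi={}_\varphi DB\otimes_BDI.
\]
The algebra $C(B)$ acts on $L_\varphi$ from the right through $I$, and from the left through the restriction map $C(B)\to B$. We call an algebra $E\supseteq C(B)$ with $E/C(B)\cong L_\varphi$ a \textbf{quadratic extension of type} $(B,\varphi)$. Let $f\in C(B)$ be the projection onto $DB$. The extension is \textbf{reduced} if $fE$ and $(1-f)E$ have no indecomposable summand in common. For $B=\mathrm k$ we recover \eqref{eq:small}. Our main result is the following (Proposition~\ref{prop:CY}, Theorem~\ref{thm:main} and Corollary~\ref{cor:invariants}).

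\begin{thm}\label{thm:intro}
Let $\mathrm k$ be a field.
\begin{enumerate}
\item Every quadratic extension is a twisted $\frac12$-Calabi--Yau algebra.
\item Every twisted $\frac12$-Calabi--Yau algebra $A$ is Morita equivalent to a reduced quadratic extension, which is unique up to isomorphism.
\item The type $(B,\varphi)$ of this extension is determined by $A$, up to isomorphism and inner automorphisms, and every type occurs.
\end{enumerate}
\end{thm}

The algebra $B$ is the corner of $A$ which belongs to the simple modules in the socle of $A$. The definition of a quadratic extension involves no homological condition. In particular, the Gorenstein property is a consequence of it.

By (iii), the classification must contain an arbitrary algebra as a parameter, so it cannot be a list of Dynkin diagrams. For a fixed type there is always the split extension $C(B)\ltimes L_\varphi$, and all other extensions are filtered deformations of this one. We describe them in two opposite situations.
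\begin{itemize}
\item If $B$ is self-injective, we obtain precisely the algebras $\left(\begin{smallmatrix}B&0\\R&R\end{smallmatrix}\right)$, where $R\supseteq B$ is an algebra such that the bimodule $R/B$ is invertible (Theorem~\ref{thm:selfinj}).
\item If $\Hom_B(DB,B)=0$, the extensions are parametrized by a vector space (Theorem~\ref{thm:linear}). If also $\Ext^1_B(DB,B)=0$, the split extension is the only one (Corollary~\ref{cor:rigid}).
\end{itemize}
We do not classify twisted $\frac n2$-Calabi--Yau algebras for $n\geq2$, but we show that they too contain all algebras as corners (Theorem~\ref{thm:other}).

The proof rests on a pair of modules $X,Y$ with $\nu X\cong Y$ and $\nu Y\cong X[1]$. Such a pair resembles an exceptional cycle in the sense of Broomhead--Pauksztello--Ploog \cite{BPP}, with the endomorphism algebra $\mathrm k$ replaced by $B$. The projective modules are recovered from it by universal extensions, a technique due to Bongartz \cite{Bongartz} which was applied to exceptional sequences by Hille--Perling \cite{HP}. The role of the subalgebra $C(B)$ is similar to that of an exact Borel subalgebra of a quasi-hereditary algebra \cite{KKO}.

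The paper is organized as follows. In \S\ref{sec:prelim} we fix our conventions and recall how to recognize values of the Nakayama functor. In \S\ref{sec:C} we introduce $C(B)$ and $L_\varphi$ and compute the few extension groups which are needed later. In \S\ref{sec:CY} we determine the Serre functor of a quadratic extension. The converse direction and the uniqueness statement are the subject of \S\ref{sec:main}. In \S\ref{sec:fixed} we study the extensions of a fixed type, and in \S\ref{sec:other} we turn to other Calabi--Yau dimensions.

\section{Preliminaries on Nakayama functors}\label{sec:prelim}

We use the following conventions.
\begin{itemize}
\item Algebras are non-zero and finite dimensional over a field $\mathrm k$, and subalgebras contain the unit. Modules are finite dimensional right modules, and $D=\Hom_{\mathrm k}(-,\mathrm k)$. We write $A^e=A^{op}\otimes_{\mathrm k}A$.
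\item If $M$ is a $B$-bimodule and $\varphi$ is an automorphism of $B$, then ${}_\varphi M$ is the bimodule $M$ with left action $b\cdot m=\varphi(b)m$.
\item For an object $M$ of the derived category $\mathrm D(A)$, we denote by $\add M$ the category of summands of finite sums of copies of $M$, and by $\thick M$ the thick subcategory generated by $M$. We put $\per A=\thick A$.
\item The Nakayama functor is $\nu=-\Lten_ADA$. It induces an equivalence $\per A\to\thick DA$, and there are natural isomorphisms
\begin{equation}\label{eq:Serre}
D\Hom(M,N)\cong\Hom(N,\nu M)\qquad\text{for }M\in\per A,\ N\in\mathrm D(A).
\end{equation}
The same holds for a finite dimensional dg algebra $A$ (see \cite{Keller}).
\item An algebra $A$ is Iwanaga--Gorenstein if $A$ has finite injective dimension and $DA$ has finite projective dimension, that is, if $\thick DA=\per A$. Equivalently, $\per A$ has a Serre functor (see \cite[\S1.1]{CIM}). In this case $\nu$ is the Serre functor.
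\end{itemize}

\begin{defn}
Let $m\geq0$ and $\ell\geq1$. An algebra $A$ is \textbf{twisted $\frac m\ell$-Calabi--Yau} if it is Iwanaga--Gorenstein and $\nu^\ell P[-m]$ is isomorphic to a projective module for every projective module $P$.
\end{defn}

\begin{rmk}
As usual, the symbol $\frac m\ell$ stands for the pair $(m,\ell)$. The condition says that the autoequivalence $\nu^\ell[-m]$ permutes the indecomposable projective modules. If $A$ is basic, it is therefore equivalent to $\nu^\ell A\cong A[m]$, which characterizes the twisted $\frac m\ell$-Calabi--Yau algebras of \cite{HI,CIM}. We use the formulation above because it is invariant under Morita equivalence.
\end{rmk}

The following standard lemma will be our only tool for computing $\nu$.

\begin{lem}\label{lem:recognition}
Let $A$ be a finite dimensional dg algebra and $\mathcal G$ a set of objects which generates $\per A$ as a thick subcategory. Let $M,N\in\per A$ and let $t\colon\Hom(M,N)\to\mathrm k$ be a linear form such that the pairing
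\[
\Hom(G[i],N)\times\Hom(M,G[i])\to\mathrm k,\qquad(g,h)\mapsto t(gh)
\]
is perfect for all $G\in\mathcal G$ and $i\in\mathbb Z$. Then there is an isomorphism $\theta\colon N\to\nu M$. Moreover, if $a\in\End(M)$ and $b\in\End(N)$ satisfy $t(bg)=t(ga)$ for all $g\colon M\to N$, then $\theta b=\nu(a)\theta$.
\end{lem}

\begin{proof}
Let $\theta$ correspond to $t$ under \eqref{eq:Serre}. By naturality, the map
\[
\Hom(G[i],N)\to\Hom(G[i],\nu M)\cong D\Hom(M,G[i])
\]
induced by $\theta$ is given by the pairing, so it is bijective. Since $A$ lies in the thick subcategory generated by $\mathcal G$, the cone of $\theta$ is acyclic. For the last statement we note that $\theta b$ and $\nu(a)\theta$ correspond to the forms $g\mapsto t(bg)$ and $g\mapsto t(ga)$, respectively.
\end{proof}

\section{The algebras \texorpdfstring{$C(B)$}{C(B)} and their quadratic extensions}\label{sec:C}

Throughout this section $B$ is a basic algebra and $\varphi$ is an automorphism of $B$. We identify both $\End_B(B)$ and $\End_B(DB)$ with $B$ via left multiplication.

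\begin{con}\label{con:C}
Let $B\subseteq I^0$ be an injective envelope and $I=DB\oplus I^0$. We regard $B$ as a submodule of the second summand of $I$ and define
\[
C=C(B)=\lbrace c\in\End_B(I)\mid c(B)\subseteq B\rbrace.
\]
Restriction to $B$ is a homomorphism $\rho\colon C\to B$, which is surjective since $I$ is injective. All $B$-modules, left or right, will be regarded as $C$-modules via $\rho$. The kernel of $\rho$ is the ideal
\[
J=\Hom_B(I/B,I).
\]
The projections $f$ onto $DB$ and $e=1-f$ onto $I^0$ belong to $C$. We have $\rho(f)=0$ and
\[
fC=\Hom_B(I/B,DB),\qquad fCf=\End_B(DB)=B.
\]
Next, we consider the $B$-$C$-bimodule
\[
W=\Hom_B(I,DB)\cong DI.
\]
It is projective as a left $B$-module, and $Wf=B$. Restriction to $B\subseteq I$ yields an exact sequence of $B$-$C$-bimodules
\begin{equation}\label{eq:W}
0\to fC\to W\to DB\to0.
\end{equation}
Finally, we put $U={}_\varphi DB$ and define the $C$-bimodule
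\[
L=L_\varphi=U\otimes_BW.
\]
It satisfies $fL=0$ and $Lf=U$.
\end{con}

\begin{defn}\label{defn:quadratic}\
\begin{enumerate}
\item A \textbf{quadratic extension of type} $(B,\varphi)$ is an algebra $E$ containing $C(B)$ as a subalgebra, such that $E/C(B)\cong L_\varphi$ as $C(B)$-bimodules.
\item It is \textbf{reduced} if no indecomposable summand of $fE$ is isomorphic to a summand of $eE$.
\item An \textbf{isomorphism} between quadratic extensions $E\supseteq C(B)$ and $E'\supseteq C(B')$ is an isomorphism of algebras $E\to E'$ which maps $C(B)$ onto $C(B')$ and $f$ to $f'$.
\end{enumerate}
\end{defn}

\begin{eg}\label{eg:split}
The \textbf{split extension} $E=C\ltimes L$, in which $L$ is an ideal of square zero, is a quadratic extension of type $(B,\varphi)$. It is reduced. Indeed, $fL=0$ implies that $fEeEf=fCeCf$. An element of $fCe$ is a map $I^0\to DB$ which vanishes on the essential submodule $B$, so it is a radical map. Hence $fEeEf$ lies in the radical of $fEf$, which means that $fE$ and $eE$ have no common indecomposable summand.

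For an arbitrary quadratic extension of type $(B,\varphi)$, the graded algebra associated to the filtration $C\subseteq E$ is the split extension.
\end{eg}

\begin{lem}\label{lem:J}
The right $C$-module $J$ lies in $\add fC$, and for every $C$-module $N$ there is a natural isomorphism $\Hom_C(J,N)\cong Nf\otimes_BW$. Under this isomorphism the restriction map
\[
r_N\colon N=\Hom_C(C,N)\to\Hom_C(J,N)\cong Nf\otimes_BW
\]
is the identity if $N=M\otimes_BW$ for a $B$-module $M$, and it is the inclusion $fC\subseteq W$ if $N=fC$.
\end{lem}

\begin{proof}
The additive functor $H=\Hom_B(I/B,-)$ maps $DB$ to $fC$ and induces an isomorphism $\End_B(DB)\cong\End_C(fC)$. Hence it is an equivalence $\add DB\to\add fC$. We have $J=H(I)$, and therefore $\Hom_C(J,fC)\cong W$, where $w\in W$ corresponds to the map $j\mapsto wj$. Since $J\in\add fC$, composition is an isomorphism
\[
\Hom_C(fC,N)\otimes_B\Hom_C(J,fC)\to\Hom_C(J,N).
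\]
This is the first statement. Explicitly, $n\otimes w\in Nf\otimes_BW$ corresponds to $j\mapsto n\cdot(wj)$, where $wj\in fC$. For $N=M\otimes_BW$ we have $Nf=M$, and $m\otimes w$ corresponds to $j\mapsto m\otimes wj$. So $r_N$ is the identity. The description of $r_{fC}$ follows from the case $N=W$ by naturality.
\end{proof}

\begin{cor}\label{cor:RHom}
We have
\[
\RHom_C(B,B)\cong B,\qquad\RHom_C(B,fC)\cong DB[-1],\qquad\RHom_C(B,L)=0.
\]
The isomorphism $\Ext^1_C(B,fC)\cong DB$ respects the actions of $\End_C(fC)=B$ and $\End_C(B)=B$.
\end{cor}

\begin{proof}
By Lemma~\ref{lem:J}, the complex of $C$-bimodules $J\to C$ is a projective resolution of the right $C$-module $B$. Hence $\RHom_C(B,N)$ is the complex $r_N\colon N\to Nf\otimes_BW$ in degrees $0$ and $1$. For $N=B$ its second term vanishes. For $N=L$ the map $r_N$ is bijective. For $N=fC$ we conclude by \eqref{eq:W}, which is a sequence of bimodules.
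\end{proof}

\section{The Serre functor of a quadratic extension}\label{sec:CY}

In this section $E\supseteq C$ is a quadratic extension of type $(B,\varphi)$, not necessarily reduced. We first construct two $E$-modules which generate $\per E$ and on which $\nu$ can be computed.

\begin{con}\label{con:XY}
Since $fL=0$, we have $fE=fC$. As $J\in\add fC$, the canonical map $J\to J\otimes_CE$ is then bijective. Consequently $JE=J$, and the right ideal $J$ of $E$ is isomorphic to $J\otimes_CE$. We define the $E$-modules
\[
X=fE\cong fC\Lten_CE\qquad\text{and}\qquad Y=E/J\cong B\Lten_CE.
\]
There is an exact sequence of $E$-modules
\begin{equation}\label{eq:XZY}
0\to eJ\to eE\to Y\to0\qquad\text{with }eJ\in\add X.
\end{equation}
In particular, $\per E=\thick(X\oplus Y)$. Moreover, $Y$ is a $B$-$E$-bimodule, and there is an exact sequence of $B$-$C$-bimodules
\begin{equation}\label{eq:Y}
0\to B\to Y\to L\to0.
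\end{equation}
\end{con}

\begin{lem}\label{lem:table}
The left actions of $B$ induce isomorphisms
\[
\RHom_E(X,X)\cong B\qquad\text{and}\qquad\RHom_E(Y,Y)\cong B,
\]
and with respect to these actions we have
\[
\RHom_E(X,Y)\cong{}_\varphi DB\qquad\text{and}\qquad\RHom_E(Y,X)\cong DB[-1].
\]
\end{lem}

\begin{proof}
We have $\RHom_E(X,X)=fCf=B$, and \eqref{eq:Y} yields $\RHom_E(X,Y)=Yf\cong Lf=U$. By adjunction, $\RHom_E(Y,-)\cong\RHom_C(B,-)$. Hence the other two isomorphisms follow from Corollary~\ref{cor:RHom}, using $X=fC$ in one case and \eqref{eq:Y} in the other.
\end{proof}

\begin{prop}\label{prop:CY}
There are isomorphisms $\nu X\cong Y$ and $\nu Y\cong X[1]$, and the algebra $E$ is twisted $\frac12$-Calabi--Yau. The autoequivalence $\nu^{-2}[1]$ acts on $\End_E(Y)=B$ as $\varphi$, up to an inner automorphism.
\end{prop}

\begin{proof}
We apply Lemma~\ref{lem:recognition} with $\mathcal G=\lbrace X,Y\rbrace$ to the forms
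\[
t\colon\Hom(X,Y)={}_\varphi DB\to\mathrm k\qquad\text{and}\qquad t'\colon\Hom(Y,X[1])=DB\to\mathrm k
\]
given by evaluation at $1\in B$. By Lemma~\ref{lem:table}, each of the pairings to be checked is either a pairing between two zero spaces, or the evaluation pairing between $B$ and $DB$, possibly composed with $\varphi$. Hence $Y\cong\nu X$ and $X[1]\cong\nu Y$. It follows that
\[
\thick DE=\thick(\nu X\oplus\nu Y)=\thick(X\oplus Y)=\per E,
\]
so $E$ is Iwanaga--Gorenstein.

Let $F=\nu^2[-1]$. This is an autoequivalence of $\per E$ with $FX\cong X$ and $FY\cong Y$. We have to show that $FZ$ is projective for $Z=eE$. Applying $F$ to \eqref{eq:XZY}, we see that $FZ$ is a module which fits into an exact sequence
\[
0\to F(eJ)\to FZ\to Y\to0\qquad\text{with }F(eJ)\in\add X.
\]
Since $Z$ is projective, the pullback of $Z\to Y\leftarrow FZ$ is isomorphic to $Z\oplus F(eJ)$. Thus there is an exact sequence
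\[
0\to eJ\to Z\oplus F(eJ)\to FZ\to0.
\]
It splits, because $\Ext^1_E(FZ,X)\cong\Ext^1_E(FZ,FX)\cong\Ext^1_E(Z,X)=0$. Hence $FZ$ is projective.

Finally, we have $t(bg)=t(g\varphi(b))$ and $t'(bg)=t'(gb)$ for $b\in B$. By the last part of Lemma~\ref{lem:recognition}, the map $\End(Y)\to\End(X)$ induced by $\nu^{-1}$ is $\varphi$, and the map $\End(X)\to\End(Y)$ induced by $\nu^{-1}[1]$ is the identity of $B$. Their composite is the action of $\nu^{-2}[1]$.
\end{proof}

\begin{cor}\label{cor:idealizer}
We have $C=\lbrace x\in E\mid xJ\subseteq J\rbrace$.
\end{cor}

\begin{proof}
Let $\tilde C\supseteq C$ denote the right hand side. Left multiplication embeds $\tilde C/J$ into $\End_E(E/J)$, and by Lemma~\ref{lem:table} already $C/J$ maps onto this algebra.
\end{proof}

\section{The classification theorem}\label{sec:main}

We now reverse the construction. The first step is to find the module $X$ intrinsically. Let $A$ be a twisted $\frac12$-Calabi--Yau algebra and $F=\nu^2[-1]$. Applying $\nu$ gives
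\begin{equation}\label{eq:ExtDA}
\Hom(DA,A[i])\cong\Hom(FA,DA[i-1])=0\qquad\text{for }i\neq1.
\end{equation}
As the projective dimension of $DA$ is finite, it is equal to $1$. We choose a minimal projective resolution
\begin{equation}\label{eq:resolution}
0\to P_1\xrightarrow{d}P_0\to DA\to0.
\end{equation}

\begin{defn}
We denote by $X_A$ the basic projective module with $\add X_A=\add P_1$. Moreover, we put $Y_A=\nu X_A$ and choose a projective cover $Z_A\to Y_A$.
\end{defn}

\begin{lem}\label{lem:signs}
Let $A$ be a twisted $\frac12$-Calabi--Yau algebra.
\begin{enumerate}
\item Every indecomposable projective module is a summand of exactly one of the modules $P_0$ and $P_1$.
\item We have $FX_A\cong X_A$.
\item We have $\add Z_A=\add P_0$, and the kernel of $Z_A\to Y_A$ lies in $\add X_A$.
\item A simple module occurs in the top of $X_A$ if and only if it occurs in the socle of $A$.
\end{enumerate}
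\end{lem}

\begin{proof}
Part (i) is a familiar property of two-term tilting complexes (cf.~\cite{AIR}). Since $\Ext^1_A(DA,DA)=0$, every map $P_1\to P_0$ has the form $ad+db$, and hence is a radical map. So $P_0$ and $P_1$ have no common indecomposable summand. Since $A\in\thick DA$, we have $\RHom_A(DA,S)\neq0$ for every simple module $S$. So the projective cover of $S$ is a summand of $P_0\oplus P_1$.

The functor $F$ restricts to an autoequivalence of $\add A$. It commutes with $\nu$, so it also preserves $\add DA$. Hence it maps \eqref{eq:resolution} to a minimal projective resolution of an injective module. Thus $FP_1\in\add P_1$, which implies (ii).

Applying $\nu$ to \eqref{eq:resolution} and using $\nu DA=FA[1]$, we obtain an exact sequence
\[
0\to FA\to\nu P_1\xrightarrow{\nu d}\nu P_0\to0.
\]
It is a minimal injective resolution of the projective generator $FA$, which proves (iv). Together with (i) it also shows that $DA$ is a quotient of a module in $\add Y_A$. Therefore $P_0\in\add Z_A$. The remaining statements of (iii) hold because $Y_A\in\add DA$.
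\end{proof}

\begin{prop}\label{prop:existence}
Let $A$ be a twisted $\frac12$-Calabi--Yau algebra and $B=\End_A(Y_A)$. Then $E=\End_A(X_A\oplus Z_A)$ is Morita equivalent to $A$, and it is a reduced quadratic extension of type $(B,\varphi)$ for some automorphism $\varphi$ of $B$.
\end{prop}

\begin{proof}
We omit the index $A$. The algebra $B$ is basic since $Y$ is basic. By Lemma~\ref{lem:signs}, $T=X\oplus Z$ is a projective generator, so $E$ is Morita equivalent to $A$. Let $X'$ be the kernel of $Z\to Y$ and $T'=X\oplus X'$. Then $T'\in\add X$, and there is an exact sequence
\begin{equation}\label{eq:T}
0\to T'\xrightarrow{i}T\xrightarrow{p}Y\to0.
\end{equation}
We denote its class by $\eta\in\Ext^1_A(Y,T')$ and consider the subalgebra
\[
\tilde C=\lbrace c\in E\mid c(T')\subseteq T'\rbrace.
\]
We proceed in three steps.
\begin{enumerate}
\item We identify the injective $B$-module $I$. Since $FX\cong X$, the functor $G=\nu^{-1}[1]$ is an equivalence $\add X\to\add Y$ with $GX\cong Y$. By \eqref{eq:Serre} we have, naturally in $M\in\add X$,
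\[
\Phi(M):=\Ext^1_A(Y,M)\cong\Hom(Y,\nu GM)\cong D\Hom(GM,Y).
\]
Hence $\Phi$ is an equivalence from $\add X$ to the category of injective $B$-modules, and we may fix an isomorphism $\Phi(X)\cong DB$. Since $\Hom_A(Y,T)=0$ by \eqref{eq:ExtDA}, the sequence \eqref{eq:T} induces an exact sequence
\begin{equation}\label{eq:connecting}
0\to B\xrightarrow{b\mapsto\eta b}\Phi(T')\xrightarrow{i_*}\Ext^1_A(Y,T).
\end{equation}
The submodule $\eta B$ lies in the summand $\Phi(X')$. If it were contained in a proper summand of $\Phi(X')$, then a non-zero summand of $X'$ would be a summand of $Z$. This is impossible because $X'$ lies in the radical of $Z$. Thus $B\to\Phi(X')$ is an injective envelope, and we can identify $\eta B\subseteq\Phi(T')$ with $B\subseteq I$.

\item We show that $\tilde C\cong C(B)$. The restriction map
\[
\tilde C\to\End_A(T')\cong\End_B(I)
\]
has kernel $\Hom_A(Y,T)=0$. An endomorphism $g$ of $T'$ lies in its image if and only if $ig\colon T'\to T$ extends to $T$, that is, if and only if $i_*(g\eta)=0$. By \eqref{eq:connecting} this means $g\eta\in\eta B$, or equivalently $\Phi(g)\in C(B)$. Hence we can identify $\tilde C$ with $C=C(B)$. Under this identification $f$ is the projection onto $X$. If $c\in\tilde C$ induces $g$ on $T'$ and $b$ on $Y$, then $g\eta=\eta b$, and therefore $b=\rho(c)$.

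\item We compute $E/C$. The map
\[
E\to\Hom_A(T',Y),\qquad x\mapsto pxi
\]
is a homomorphism of $C$-bimodules with kernel $C$. It is surjective, since $Y$ is injective and $T$ is projective. As $T'\in\add X$, we obtain
\[
E/C\cong\Hom_A(X,Y)\otimes_{\End_A(X)}\Hom_A(T',X).
\]
The functor $\Phi$ identifies $\End_A(X)$ with $B$ and $\Hom_A(T',X)$ with $W$. By \eqref{eq:Serre} we have $\Hom_A(X,\nu X)\cong D\End_A(X)\cong{}_\varphi DB$, where $\varphi$ is the composite
\[
B=\End_A(Y)\xrightarrow{\nu^{-1}}\End_A(X)\xrightarrow{\Phi}B.
\]
Hence $E/C\cong L_\varphi$.
\end{enumerate}
Finally, $X$ and $Z$ have no common indecomposable summand by Lemma~\ref{lem:signs}, so the extension is reduced.
\end{proof}

\begin{lem}\label{lem:reduced}
Let $E$ be a reduced quadratic extension. Then $fE\cong X_E$ and $E/J\cong Y_E$, and $eE\to E/J$ is a projective cover.
\end{lem}

\begin{proof}
We use the notation of Construction~\ref{con:XY} and put $Z=eE$. By Proposition~\ref{prop:CY}, the sequence \eqref{eq:XZY} is a projective resolution of $\nu X$ whose terms in degrees $0$ and $1$ lie in $\add Z$ and $\add X$, respectively. Since $E$ is reduced, it is minimal, and every module in $\add\nu X$ has a minimal resolution of the same form. Applying $\nu$ to \eqref{eq:XZY} and using $\nu Y\cong X[1]$, we obtain an exact sequence
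\[
0\to X\to\nu(eJ)\to\nu Z\to0.
\]
Let $Z'\to\nu(eJ)$ be a projective cover. Then $Z'\in\add Z$, and the kernel of $Z'\to\nu Z$ is an extension of $X$ by a module in $\add X$, so it lies in $\add X$. Consequently the minimal resolution \eqref{eq:resolution} of $DE=\nu X\oplus\nu Z$ satisfies $P_0\in\add Z$ and $P_1\in\add X$. Since $E$ is reduced, Lemma~\ref{lem:signs}(i) implies $\add P_1=\add X$. The module $X$ is basic because $\End_E(X)=B$ is basic. Hence $X\cong X_E$ and $Y\cong\nu X\cong Y_E$.
\end{proof}

\begin{thm}\label{thm:main}
Forgetting the subalgebra defines a bijection
\[
\left\lbrace\begin{array}{c}\text{reduced quadratic extensions}\\\text{up to isomorphism}\end{array}\right\rbrace
\longrightarrow
\left\lbrace\begin{array}{c}\text{twisted $\frac12$-Calabi--Yau algebras}\\\text{up to Morita equivalence}\end{array}\right\rbrace.
\]
\end{thm}

\begin{proof}
The map is well defined by Proposition~\ref{prop:CY} and surjective by Proposition~\ref{prop:existence}. Let $E$ and $E'$ be reduced quadratic extensions and $\Psi$ a $\mathrm k$-linear equivalence between their module categories. Then $\Psi X_E\cong X_{E'}$ and $\Psi Y_E\cong Y_{E'}$. By Lemma~\ref{lem:reduced} and the uniqueness of projective covers, there are isomorphisms $\Psi(fE)\cong f'E'$ and $\Psi(eE)\cong e'E'$, the second of which maps $\Psi(eJ)$ onto $e'J'$. Since $J=fE\oplus eJ$, their sum $\Psi(E)\cong E'$ maps $\Psi(J)$ onto $J'$. Passing to endomorphism algebras, we obtain an isomorphism $E\to E'$ which maps $f$ to $f'$. By Corollary~\ref{cor:idealizer} it maps $C(B)$ onto $C(B')$.
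\end{proof}

\begin{cor}\label{cor:invariants}
Let $A$ be a twisted $\frac12$-Calabi--Yau algebra, and suppose that the corresponding reduced quadratic extension has type $(B,\varphi)$. Then $B\cong\End_A(Y_A)\cong\End_A(X_A)$, and the class of $\varphi$ in $\Out(B)$ is given by the action of $\nu^{-2}[1]$ on $\End_A(Y_A)$. Every basic algebra $B$ and every class in $\Out(B)$ arise in this way.
\end{cor}

\begin{proof}
The first statement follows from Lemma~\ref{lem:table}, Proposition~\ref{prop:CY} and Lemma~\ref{lem:reduced}. For the second one we take the split extension of Example~\ref{eg:split}.
\end{proof}

This completes the proof of Theorem~\ref{thm:intro}.

\section{Quadratic extensions of a fixed type}\label{sec:fixed}

For every quadratic extension we have $fEe=fCe=\Hom_B(I^0/B,DB)$. Hence $fEe=0$ if and only if $B$ is self-injective. We begin with this triangular case.

\begin{thm}\label{thm:selfinj}
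Let $B$ be a basic self-injective algebra. The quadratic extensions of $C(B)$, for all automorphisms $\varphi$ together, are precisely the algebras
\[
\begin{pmatrix}B&0\\R&R\end{pmatrix}\supseteq\begin{pmatrix}B&0\\B&B\end{pmatrix},
\]
where $R\supseteq B$ is an algebra such that the $B$-bimodule $R/B$ is invertible. All of them are reduced.
\end{thm}

\begin{proof}
We have $I^0=B$, and $DB\cong B$ as right modules. This identifies $I$ with $B\oplus B$, the algebra $C$ with $\left(\begin{smallmatrix}B&0\\B&B\end{smallmatrix}\right)$, and $L$ with the row $(N\ N)$, where $N={}_\varphi DB\otimes_BDB$. The bimodule $DB$ is invertible, and every invertible bimodule over a basic algebra is of the form ${}_\psi B$. Hence $N$ runs through all invertible bimodules as $\varphi$ varies. This shows that the displayed algebras are quadratic extensions. They are reduced since $fEe=0$.

Conversely, let $E$ be a quadratic extension. Then $R=eEe$ contains $eCe=B$, and $R/B\cong Le=N$. Let $s=\left(\begin{smallmatrix}0&0\\1&0\end{smallmatrix}\right)\in eCf$. Right multiplication by $s$ defines bijections $eCe\to eCf$ and $Le\to Lf$, and therefore a bijection $R\to eEf$. This is an isomorphism of $R$-$B$-bimodules. Since $fE=fC$, the algebra $E$ has the asserted form.
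\end{proof}

\begin{eg}
For $B=\mathrm k$ the algebra $R$ is $\mathrm k\times\mathrm k$, a quadratic field extension of $\mathrm k$, or $\mathrm k[x]/(x^2)$. These are the three examples \eqref{eq:small}. The diagonal subalgebra $B=\mathrm k\times\mathrm k$ of $R=M_2(\mathrm k)$ gives, up to Morita equivalence, the second alternating orientation of $A_3$.
\end{eg}

\begin{rmk}
A categorical counterpart of the invertibility of $R/B$ appears in Christ's characterization of spherical monadic adjunctions \cite{Christ}.
\end{rmk}

For a general algebra $B$ we can compute the possible bimodule structures on $E$ in terms of $B$ alone.

\begin{lem}\label{lem:bimodule}
We have $W\Lten_CB\cong DB$, and for every $B$-bimodule $N$ there is an isomorphism
\[
\RHom_{C^e}(N\otimes_BW,C)\cong\RHom_{B^e}(N\Lten_BDB,B).
\]
\end{lem}

\begin{proof}
Since $J\in\add fC$ and $\rho(f)=0$, we have $B\Lten_CB\cong B$. Hence $B\Lten_CM\cong M$ for left $B$-modules $M$, and $M\Lten_CB\cong M$ for right $B$-modules $M$. Together with $fC\Lten_CB=0$ and \eqref{eq:W}, this gives the first statement.

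We claim that $\RHom_C(W,fC)=0$. By adjunction and Corollary~\ref{cor:RHom} we have
\[
\RHom_C(DB,fC)\cong\RHom_B(DB,\RHom_C(B,fC))\cong B[-1].
\]
Hence \eqref{eq:W} shows that $\Ext^i_C(W,fC)=0$ for $i\geq2$ and yields an exact sequence
\[
0\to\Hom_C(W,fC)\to B\to B\to\Ext^1_C(W,fC)\to0.
\]
By counting dimensions it suffices to show that $\Hom_C(W,fC)=0$. The naturality of $r_W$ in Lemma~\ref{lem:J} shows that a $C$-linear endomorphism of $W$ is determined by its restriction to $Wf=B$. It is therefore left multiplication by some $b\in B$. If its image lies in $fC$, then $b$ annihilates $W/fC=DB$, so $b=0$. This proves the claim.

It follows that $\RHom_C(W,J)=0$. As $W$ is projective over $B$, adjunction gives $\RHom_{C^e}(N\otimes_BW,J)=0$. We conclude that
\begin{align*}
\RHom_{C^e}(N\otimes_BW,C)&\cong\RHom_{C^e}(N\otimes_BW,B)\\
&\cong\RHom_{B^e}(B\Lten_CN\Lten_BW\Lten_CB,B)\\
&\cong\RHom_{B^e}(N\Lten_BDB,B).\qedhere
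\end{align*}
\end{proof}

In the next statement a quadratic extension is equipped with a chosen isomorphism $E/C\cong L$. Two such extensions are called equivalent if there is an isomorphism of algebras between them which induces the identity on $C$ and on $L$.

\begin{thm}\label{thm:linear}
Let $B$ be a basic algebra with $\Hom_B(DB,B)=0$ and $\varphi$ an automorphism of $B$. The equivalence classes of quadratic extensions of type $(B,\varphi)$ are in bijection with a linear subspace of
\[
\Hom_{B^e}({}_\varphi\Tor_1^B(DB,DB),B).
\]
The split extension corresponds to $0$.
\end{thm}

\begin{proof}
Let $\Theta=U\Lten_BDB$. Since $D(DB\otimes_BDB)\cong\Hom_B(DB,B)=0$, the cohomology of $\Theta$ is concentrated in negative degrees. Lemma~\ref{lem:bimodule} yields
\[
\Ext^1_{C^e}(L,C)\cong\Hom_{B^e}(H^{-1}\Theta,B),
\]
which is the space in the statement. It also yields $L\Lten_CL\cong\Theta\Lten_BL$. Thus $L\otimes_CL=0$, and $\Tor_1^C(L,L)\cong N\otimes_BW$ with $N=H^{-1}\Theta\otimes_BU$. As $N\otimes_BDB=0$, another application of the lemma gives
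\begin{equation}\label{eq:unobstructed}
\Hom_{C^e}(\Tor_1^C(L,L),C)=0.
\end{equation}

Let $0\to C\to E\to L\to0$ be an extension of bimodules with class $\xi$. We determine the algebra structures on $E$ which extend the bimodule structure. Let $K$ be the pushout of $E\leftarrow C\to E$ and $\nabla\colon K\to E$ the fold map. The square formed by $C\Lten_CC$, $E\Lten_CC$, $C\Lten_CE$ and $E\Lten_CE$ has total cofiber $L\Lten_CL$. Hence there is an exact sequence of bimodules
\[
\Tor_1^C(L,L)\xrightarrow{\partial}K\to E\otimes_CE\to0.
\]
A multiplication on $E$ which extends the bimodule structure is a bimodule map $E\otimes_CE\to E$ inducing $\nabla$ on $K$. There is at most one such map, and it exists if and only if $\nabla\partial=0$. It is automatically associative, because $E\otimes_CE\otimes_CE$ is spanned by tensors $x\otimes y\otimes z$ with $x\in C$ or $y\in C$.

The equivalence classes therefore correspond bijectively to those $\xi$ for which $\nabla\partial=0$. By \eqref{eq:unobstructed}, this holds if and only if the composite of $\nabla\partial$ with $E\to L$ vanishes. This composite is the sum of the two components of the map $\Tor_1^C(L,L)\to K/C=L\oplus L$. Up to fixed signs, these components are the connecting maps induced by $\xi\otimes1$ and $1\otimes\xi$. They depend linearly on $\xi$, so the condition defines a linear subspace.
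\end{proof}

\begin{cor}\label{cor:rigid}
Let $B$ be a basic algebra with $\Ext^i_B(DB,B)=0$ for $i=0,1$. Then every twisted $\frac12$-Calabi--Yau algebra $A$ with $\End_A(X_A)\cong B$ is Morita equivalent to $C(B)\ltimes L_\varphi$ for some automorphism $\varphi$ of $B$.
\end{cor}

\begin{proof}
We have $D\Tor_1^B(DB,DB)\cong\Ext^1_B(DB,B)=0$, so the statement follows from Theorem~\ref{thm:main}, Corollary~\ref{cor:invariants} and Theorem~\ref{thm:linear}.
\end{proof}

\begin{eg}
We describe a small example which is not triangular. Let $B$ be the path algebra of type $A_2$. We write $S$ for its simple projective module, $P$ for its indecomposable projective-injective module, and $S'=P/S$. The pair $B\subseteq I$ is the direct sum of the pairs
\[
1=(0\subseteq P),\qquad2=(S\subseteq P),\qquad3=(P\subseteq P),\qquad4=(0\subseteq S').
\]
Hence $C$ is the path algebra of type $D_4$ with arrows $\alpha\colon1\to2$, $\beta\colon2\to3$ and $\gamma\colon2\to4$, composed like maps. For $\varphi=\mathrm{id}$ the bimodule $L$ has dimension $5$. The split extension is obtained by adding arrows $\delta\colon3\to2$ and $\varepsilon\colon4\to2$, subject to the relations
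\[
\delta\beta=\varepsilon\gamma,\qquad\beta\delta=\gamma\delta=\gamma\varepsilon=0.
\]
It has dimension $14$, and $L$ has the basis $\delta,\varepsilon,\beta\varepsilon,\varepsilon\gamma,\varepsilon\gamma\alpha$. The algebra $B$ is the corner at the vertices $1$ and $4$.
\end{eg}

\section{Other Calabi--Yau dimensions}\label{sec:other}

The modules $X$ and $Y$ of Lemma~\ref{lem:table} form a cycle of length two. In this final section we use longer cycles to show that arbitrary algebras occur as corners in the other dimensions as well.

\begin{thm}\label{thm:other}
Let $B$ be an algebra, $m\geq1$ and $\ell\geq2$. Then there are a twisted $\frac m\ell$-Calabi--Yau algebra $A$ and an idempotent $f\in A$ with $fAf\cong B$.
\end{thm}

\begin{proof}
The Nakayama functor is compatible with tensor products over $\mathrm k$. Hence the tensor product of a twisted $\frac m\ell$- and a twisted $\frac{m'}\ell$-Calabi--Yau algebra is twisted $\frac{m+m'}\ell$-Calabi--Yau. By tensoring with algebras which have $\mathrm k$ as a corner, we reduce to the case $m=1$.

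Consider the graded category with objects $X_1,\dots,X_\ell$ whose non-zero morphism spaces are
\[
\End^*(X_i)=B,\qquad\Hom^*(X_i,X_{i+1})=DB\quad(i<\ell),\qquad\Hom^*(X_\ell,X_1)=DB[-1].
\]
Composition is given by the algebra and bimodule structures, and the composite of two morphisms between distinct objects is zero. Let $\Lambda$ be the associated graded algebra, regarded as a dg algebra with zero differential. The objects $X_i$ generate $\per\Lambda$. Lemma~\ref{lem:recognition}, applied to evaluation at $1\in B$, gives
\[
\nu X_i\cong X_{i+1}\quad(i<\ell)\qquad\text{and}\qquad\nu X_\ell\cong X_1[1].
\]
Thus $\nu$ is a Serre functor of $\per\Lambda$, and $F=\nu^\ell[-1]$ satisfies $FX_i\cong X_i$ for all $i$.

Let $\mathcal E$ be the closure of $\add(X_1\oplus\dots\oplus X_\ell)$ under extensions. Then $\Hom(\mathcal E,\mathcal E[j])=0$ for $j\neq0,1$. We choose a basis of $\Hom(X_\ell,X_1[1])$ and form the corresponding universal extension
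\[
X_1^{\oplus r}\to Z\to X_\ell\to X_1^{\oplus r}[1].
\]
Then $T=X_1\oplus\dots\oplus X_{\ell-1}\oplus Z$ lies in $\mathcal E$, generates $\per\Lambda$, and satisfies $\Hom(T,X_i[1])=0$ for all $i$. Hence $\Hom(T,\mathcal E[j])=0$ for $j\neq0$, and $T$ is a tilting object. For $A=\End(T)$ there is therefore a triangle equivalence $\per\Lambda\simeq\per A$ which maps $T$ to $A$ \cite{Keller}. In particular, $\per A$ has a Serre functor, so $A$ is Iwanaga--Gorenstein.

Since $F\mathcal E=\mathcal E$, we have $\Hom(T,FT[j])=0=\Hom(FT,T[j])$ for $j\neq0$. Thus $FT$ corresponds to an $A$-module $M$ of finite projective dimension with $\Ext^j_A(M,A)=0$ for $j>0$. Such a module is projective, so $A$ is twisted $\frac1\ell$-Calabi--Yau. Finally, the projection $f$ onto the summand $X_1$ of $T$ satisfies $fAf\cong B$.
\end{proof}

\begin{thebibliography}{CDIM}

\bibitem[AIR]{AIR}
T.~Adachi, O.~Iyama, and I.~Reiten.
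\newblock $\tau$-tilting theory.
\newblock {\em Compos. Math.} 150 (2014), 415--452.

\bibitem[Bon]{Bongartz}
K.~Bongartz.
\newblock Tilted algebras.
\newblock In {\em Representations of algebras (Puebla, 1980)}, Lecture Notes in Math. 903, Springer, 1981, 26--38.

\bibitem[BPP]{BPP}
N.~Broomhead, D.~Pauksztello, and D.~Ploog.
\newblock Discrete derived categories I: homomorphisms, autoequivalences and t-structures.
\newblock {\em Math. Z.} 285 (2017), 39--89.

\bibitem[CDIM]{CDIM}
A.~Chan, E.~Darp\"o, O.~Iyama, and R.~Marczinzik.
\newblock Periodic trivial extension algebras and fractionally Calabi--Yau algebras.
\newblock arXiv:2012.11927.

\bibitem[CIM]{CIM}
A.~Chan, O.~Iyama, and R.~Marczinzik.
\newblock Fractionally Calabi--Yau algebras and cluster tilting.
\newblock arXiv:2604.19582, 2026.

\bibitem[Chr]{Christ}
M.~Christ.
\newblock Spherical monadic adjunctions of stable infinity categories.
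\newblock {\em Int. Math. Res. Not. IMRN}, 2023.

\bibitem[GLS]{GLS}
C.~Geiss, B.~Leclerc, and J.~Schr\"oer.
\newblock Quivers with relations for symmetrizable Cartan matrices I: Foundations.
\newblock {\em Invent. Math.} 209 (2017), 61--158.

\bibitem[HI]{HI}
M.~Herschend and O.~Iyama.
\newblock $n$-representation-finite algebras and twisted fractionally Calabi--Yau algebras.
\newblock {\em Bull. Lond. Math. Soc.} 43 (2011), 449--466.

\bibitem[HP]{HP}
L.~Hille and M.~Perling.
\newblock Tilting bundles on rational surfaces and quasi-hereditary algebras.
\newblock {\em Ann. Inst. Fourier} 64 (2014), 625--644.

\bibitem[Kel]{Keller}
B.~Keller.
\newblock Deriving DG categories.
\newblock {\em Ann. Sci. \'Ecole Norm. Sup. (4)} 27 (1994), 63--102.

\bibitem[KKO]{KKO}
S.~Koenig, J.~K\"ulshammer, and S.~Ovsienko.
\newblock Quasi-hereditary algebras, exact Borel subalgebras, $A_\infty$-categories and boxes.
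\newblock {\em Adv. Math.} 262 (2014), 546--592.

\end{thebibliography}

\end{document}
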